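\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{ruledef}{Rule}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\BBWS}{\textnormal{\textsc{BlockBonusedWinStrength}}}

\title{\textbf{How Simple Can a Tournament Rule That Resists Pairwise Manipulation Be?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule is $2$-$\NM_\lambda$ if two teams that fix their match never gain, in joint winning probability, more than $\lambda$ times what one of them gives up. Ding, Li and Wang recently proved that a Condorcet consistent, monotone, $2$-$\NM_2$ rule exists. Their proof uses geometric scores, five tuned constants and a table of sixteen transitions. We prove the same guarantee in under a page, with a rule given by one formula. We then show, by a separate and longer argument, that $\lambda=1$ is attainable for every number of teams. This is optimal and confirms a conjecture of Pennock, Schvartzman and Xue.
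\end{abstract}

\section{Introduction}

In a round-robin tournament, every two of $n$ teams meet once. A tournament rule turns the results into a lottery that picks the champion. An undefeated team should win this lottery with certainty (\emph{Condorcet consistency}), and no team should profit from losing a match (\emph{monotonicity}).

Under any Condorcet consistent rule, some pair of teams can raise their joint winning probability by fixing their match \cite{AK}. Pennock, Schvartzman and Xue \cite{PSX} therefore considered teams that collude only when the joint gain exceeds $\lambda$ times the loser's sacrifice. A rule that leaves no such opportunity is called $2$-$\NM_\lambda$. They showed that $\lambda\ge1$ is necessary and conjectured that $\lambda=1$ suffices. The best previous bound is $\lambda=2$, obtained by Ding, Li and Wang \cite{DLW} with their \BBWS{} rule. Two questions remain:
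\begin{itemize}
\item Does $\lambda=2$ need an elaborate rule and a long case analysis?
\item Can $\lambda=1$ be reached?
\end{itemize}

\subsection{Contribution}

Our first result is a short proof of the $\lambda=2$ theorem of \cite{DLW}, using a new rule.

\smallskip
\noindent\textbf{Main Result 1 (Theorem~\ref{thm:two}).} Rule~\ref{rule:two} is Condorcet consistent, monotone and $2$-$\NM_2$ for every number of teams, and $\lambda=2$ is tight for it.
\smallskip

At most three teams have exactly one loss, so we cut the probability into three equal shares and assign one to each such team. The team keeps a fraction $2/n$ of its share and passes the rest to the team that beat it. Unassigned shares are spread uniformly. The fraction $2/n$ is chosen so that, when no undefeated team is involved, a team that throws a match loses \emph{exactly} what its opponent gains. One identity then replaces the analysis of transitions. The whole proof is in Section~\ref{sec:two}.

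Our second result closes the gap to the lower bound. It is not needed for the first.

\smallskip
\noindent\textbf{Main Result 2 (Theorem~\ref{thm:one}).} For every number of teams there is an explicit Condorcet consistent, monotone, $2$-$\NM_1$ rule.
\smallskip

The theorem in \cite{DLW} is phrased for \BBWS{} itself. For completeness, Appendix~\ref{app:bbws} gives a shortened proof of that exact statement. We do not revisit the other main result of \cite{DLW}, on Randomized Death Match, which concerns a different notion and already has a short proof.

\subsection{Related Work}

Manipulation of tournament rules by pairs was first studied in \cite{APT,AK}. Schneider et al.~\cite{SSW} showed that the least achievable additive gain is $1/3$. For the notion studied here, linear programming gave $\lambda=1$ for $n\le6$ \cite{PSX}. The first bound independent of $n$ was $\lambda=11$ \cite{PSW}.

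We borrow several ideas. Mik\v{s}an\'ik et al.~\cite{MSS} concentrate probability on nearly undefeated teams and the teams that beat them, and spread the remainder uniformly. Ding et al.~\cite{DLW} brought this idea to $2$-$\NM_\lambda$, as bonuses added to geometric scores. We use their terminology, their separate treatment of reversals that create an undefeated team, and their tightness example. The gain--loss form of $2$-$\NM_\lambda$ is from \cite{PSX}. In Section~\ref{sec:one} a random team is left out and receives the unspent probability; Faltings \cite{Fal} used this device to balance the budget of VCG mechanisms.

\section{Preliminaries}

A \emph{tournament} $T$ is an orientation of the complete graph on a set of $n$ teams, and $i\to j$ means that $i$ beats $j$. We write $T-v$ for $T$ with team $v$ deleted. A \emph{rule} $r$ assigns to each $T$ a probability distribution $(r_v(T))_v$ on the teams. The bracket $[\,\cdot\,]$ is $1$ if the statement inside holds and $0$ otherwise.

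\begin{definition}[Condorcet consistency]
A \emph{Condorcet winner} is a team with no loss. A tournament without one is \emph{Condorcet-free}. A rule is \emph{Condorcet consistent} if it gives probability one to the Condorcet winner whenever there is one.
\end{definition}

\begin{definition}[Monotonicity and $2$-$\NM_\lambda$]
A \emph{reversal} is a pair $(T,T')$ of tournaments that differ in one match, with $i\to j$ in $T$ and $j\to i$ in $T'$. Its \emph{loss} and \emph{gain} are
\[
L=r_i(T)-r_i(T'),\qquad G=r_j(T')-r_j(T).
\]
A rule is \emph{monotone} if $L\ge0$ for every reversal. It is \emph{$2$-$\NM_\lambda$} if $G-L\le\lambda\bigl(\max\{L,0\}+\max\{-G,0\}\bigr)$ for every reversal.
\end{definition}

Reading a reversal backwards exchanges $i$ with $j$ and $L$ with $G$.

\begin{definition}[Blockers]
An \emph{almost-Condorcet winner} is a team with exactly one loss, and the team that beats it is its \emph{blocker}. Let $H=H(T)$ be the set of almost-Condorcet winners, let $h=|H|$, and let $b_v$ be the number of them that $v$ blocks.
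\end{definition}

Any $k$ teams suffer $\binom k2$ losses among themselves. So at most three teams have at most one loss, and at most five have at most two. If $h=3$, then $H$ is a directed triangle that beats all other teams, and the blockers are exactly the members of $H$. Of any two almost-Condorcet winners, one blocks the other, so $b_v\in\{0,1\}$.

\section{Non-Manipulability for $\lambda=2$}\label{sec:two}

\begin{ruledef}\label{rule:two}
If $T$ has a Condorcet winner, select it. Otherwise set
\[
r_v(T)=\frac{3-h+2\,[v\in H]+(n-2)\,b_v}{3n}.
\]
\end{ruledef}

The numerators are nonnegative and sum to $n(3-h)+2h+(n-2)h=3n$, so this is a distribution.

\begin{theorem}\label{thm:two}
Rule~\ref{rule:two} is Condorcet consistent, monotone and $2$-$\NM_2$ for every $n$. No $\lambda<2$ works for this rule for all $n$.
\end{theorem}

\noindent\emph{Proof overview.} Lemma~\ref{lem:criterion} reduces the guarantee to two conditions on Condorcet-free tournaments. Lemma~\ref{lem:local} records what a reversal can change. Each condition is then a short calculation.

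\begin{lemma}\label{lem:criterion}
Let $c>1$. A Condorcet consistent rule is monotone and $2$-$\NM_{c-1}$ if it satisfies the following.
\begin{enumerate}
\item[\textup{(C1)}] $G\le cL$ for every reversal between two Condorcet-free tournaments.
\item[\textup{(C2)}] $r_j(T)+c\,r_i(T)\ge1$ whenever $T$ is Condorcet-free and $i$ blocks $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $G\le cL$ for every reversal. If $i$ is the Condorcet winner of $T$, then $0\le G=r_j(T')\le1-r_i(T')=L$. If a third team is, then $G=L=0$. If only $T'$ has a Condorcet winner, it is $j$, so $G=1-r_j(T)$ and $L=r_i(T)$, and (C2) applies. The remaining case is (C1).

The claim for the backward reversal gives $L\le cG\le c^2L$. Hence $L\ge0$, and $G-L\le(c-1)L$.
\end{proof}

\begin{lemma}\label{lem:local}
In a reversal between Condorcet-free tournaments, $j\notin H(T)$ and $i\notin H(T')$, and $b_i$ and $b_j$ do not change. With $p=[i\in H(T)]$ and $q=[j\in H(T')]$, the number $h$ changes by $q-p$.
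\end{lemma}

\begin{proof}
If $j\in H(T)$, then $j$ would be undefeated in $T'$. Symmetrically, $i\notin H(T')$. So neither of $i,j$ blocks the other in either tournament. Every other team loses to the same teams in $T$ and in $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We apply Lemma~\ref{lem:criterion} with $c=3$. For (C1), Lemma~\ref{lem:local} gives
\[
3nL=(q-p)+2p=p+q,\qquad 3nG=-(q-p)+2q=p+q,
\]
so $G=L\ge0$. For (C2), suppose that $i$ blocks $j$. Then
\[
3n\,(r_j+3r_i)\ \ge\ 4(3-h)+2+3(n-2)+6\,[i\in H]\ =\ 3n+4(2-h)+6\,[i\in H].
\]
This is at least $3n$, because either $h\le2$, or $h=3$ and $i\in H$.

For tightness, let $n\ge6$ be even. Take a regular tournament on $n-1$ teams and add a team $j$ that loses only to $i$. Then $H=\{j\}$, $r_j=4/(3n)$ and $r_i=1/3$. Reversing $i\to j$ gives $(G-L)/L=2-4/n$.
\end{proof}

\section{Non-Manipulability for $\lambda=1$}\label{sec:one}

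\begin{theorem}\label{thm:one}
For every $n$ there is a Condorcet consistent, monotone, $2$-$\NM_1$ rule.
\end{theorem}

\noindent\emph{Proof overview.} We verify (C1) and (C2) with $c=2$. For $n\le9$ it is enough to retune Rule~\ref{rule:two}. For $n\ge10$ we first build scores that have the right gains and losses but may leave some probability unspent. We then give the remainder to a random team whose matches are ignored.

\subsection{At Most Nine Teams}

\begin{ruledef}\label{rule:small}
Let $n\le9$. If $T$ has a Condorcet winner, select it. Otherwise set $18\,r_v(T)=\alpha_h+\beta_h[v\in H]+\gamma_hb_v$, where $(\alpha_h,\beta_h,\gamma_h)$ equals
\[
(18/n,0,0),\quad(1,11-n,7),\quad(0,3,6),\quad(0,3,3)\qquad\text{for }h=0,1,2,3.
\]
\end{ruledef}

This is a distribution because $n\alpha_h+h(\beta_h+\gamma_h)=18$.

\begin{lemma}\label{lem:small}
Rule~\ref{rule:small} satisfies \textup{(C1)} and \textup{(C2)} with $c=2$.
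\end{lemma}

\begin{proof}
We measure probability in units of $1/18$ and use Lemma~\ref{lem:local} to show $L/2\le G\le2L$. If $p=q$, then $L=G=p\beta_h$. Otherwise, by symmetry, $p=0$ and $q=1$, so $h$ rises by one.
\begin{itemize}
\item From $0$ to $1$: every team has at least two losses in $T$, so $n\ge5$. Here $L=18/n-1$ and $G=12-n-18/n$. For $n=5,\dots,9$ the ratio $G/L$ is $\frac{17}{13},\frac32,\frac{17}{11},\frac75,1$.
\item From $1$ to $2$: both $L=1+b_i$ and $G=2-b_j$ lie in $\{1,2\}$.
\item From $2$ to $3$: the blockers in $T'$ are the members of $H(T')$, so $b_j=1$, $b_i=0$ and $L=G=0$.
\end{itemize}
For (C2), the pair $(r_j,r_i)$ is $(12-n,8)$ if $h=1$, is $(3,9)$ or $(9,6)$ if $h=2$, and is $(6,6)$ if $h=3$. In each case $r_j+2r_i\ge18$.
\end{proof}

\subsection{At Least Ten Teams}

Let $V$ be a Condorcet-free tournament on at least nine teams, in which $i$ blocks $j$. The \emph{type} of $j$ is \emph{plain} if $V-i-j$ is Condorcet-free. Otherwise $V-i-j$ has a Condorcet winner $k$, and $j$ is \emph{transitive} if $i\to k$ and \emph{cyclic} if $k\to i$. Thus $j$ is cyclic if and only if it is itself a blocker, which holds if and only if $V-j$ has a Condorcet winner.

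The score $\sigma_v(V)$ is the total that $v$ receives from the following awards.
\begin{itemize}
\item A team with exactly two losses awards $2$ to each team that beats it.
\item An almost-Condorcet winner awards $4$ to itself and $26$ to its blocker if it is plain, $4$ and $22$ if it is transitive, and $1$ and $16$ if it is cyclic.
\end{itemize}
If instead $V$ has a Condorcet winner $w$, set $\sigma_w(V)=x(V-w)$ and all other scores to zero. Here $x(U)=36$ if $U$ has a Condorcet winner, and $x(U)=24$ otherwise.

\begin{ruledef}\label{rule:large}
Let $n\ge10$. If $T$ has a Condorcet winner, select it. Otherwise draw a team $z$ uniformly at random. Select each $v\ne z$ with probability $\sigma_v(T-z)/51$, and select $z$ with the remaining probability.
\end{ruledef}

\begin{lemma}\label{lem:values}
The scores sum to at most $51$, so Rule~\ref{rule:large} is well defined. If $V$ is Condorcet-free and $i$ blocks $j$, the scores are as follows.
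\begin{center}
\begin{tabular}{lcccc}
\toprule
Type of $j$ & $\sigma_j$ & $\sigma_i$ & $\sigma_j+2\sigma_i-51$ & $x(V-j)$\\
\midrule
plain & $4$ to $10$ & $26$ or $27$ & $\ge5$ & $24$\\
transitive & $6$ to $10$ & $24$ or $25$ & $\ge3$ & $24$\\
cyclic, $h=2$ & $25$ or $27$ & $16$ & $\ge6$ & $36$\\
cyclic, $h=3$ & $17$ & $17$ & $0$ & $36$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
With a Condorcet winner the sum is at most $36$, so let $V$ be Condorcet-free. If $h\le1$, the sum is at most $30+4\cdot4$, since at most five teams make awards. If $h=3$, it is $3\cdot17$.

Now let $H=\{a,a'\}$ with $a\to a'$. Then $a$ is cyclic and awards $17$ in total, while $a'$ is not cyclic. The blocker of $a$ awards at most $4$. Any further team loses to both $a$ and $a'$. It makes awards only if it is the Condorcet winner of $V-a-a'$, in which case $a'$ is transitive. So $a'$ and the further teams together award $30$ or $26+4$, and the sum is at most $51$.

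For the table, any team other than $j$ that loses to $i$ also loses to $j$. It makes an award to $i$ only if it is $k$ and $j$ is transitive. So $i$ receives $26$, $22+2$ or $16$ from other teams, according to the type of $j$. If $i\in H$, then $i$ is cyclic and awards itself $1$ more.

If $j$ is not cyclic, it receives $4$ from itself and $2$ from each two-loss team it beats. These teams have one loss in $V-j$, so there are at most three, and $k$ is among them in the transitive case.

If $j$ is cyclic, it blocks $k$, and the calculation made for $i$ applies to $j$. When $h=2$, we have $i\notin H$ and $k$ is not cyclic. When $h=3$, all of $i,j,k$ are cyclic. This gives the last two rows.
\end{proof}

\begin{lemma}\label{lem:scores}
For every reversal $(V,V')$, the loss and gain computed from $\sigma$ satisfy $L/2\le G\le2L$.
\end{lemma}

\begin{proof}
If a third team is a Condorcet winner, then $L=G=0$. If $i$ is the Condorcet winner of $V$ and $j$ is that of $V'$, then $L=G=36$. If exactly one of the tournaments has a Condorcet winner, we may assume by symmetry that it is $V'$. Then $L=\sigma_i(V)$ and $G=x(V-j)-\sigma_j(V)$. Every row of the table has $\sigma_j+\sigma_i/2\le x(V-j)\le\sigma_j+2\sigma_i$, as required.

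Let both tournaments be Condorcet-free. We split $(L,G)$ into contributions that each satisfy the claim.

\emph{Awards made by $i$ and $j$.} If $j\notin H(V')$, no award made by $j$ goes to $i$ or $j$ in either tournament. If $j\in H(V')$, then $j$ awards $2$ to $i$ in $V$, and $4$ or $1$ to itself in $V'$. So the awards made by $j$ contribute $(0,0)$, $(2,4)$ or $(2,1)$. Symmetrically, those made by $i$ contribute $(0,0)$, $(4,2)$ or $(1,2)$.

\emph{Awards made by a third team $w$.} These change for $i$ or $j$ only if one of the two blocks $w$ and the type of $w$ changes. Suppose that $i$ blocks $w$; there is at most one such $w$. Since $V-i-w=V'-i-w$, the type changes only if $j$ is the Condorcet winner of $V-i-w$. It then changes from transitive to cyclic, which costs $i$ a further $6$.

In this situation the only loss of $j$ in $V'$ is to $w$. Moreover, $j$ blocks nobody in $V'$: team $i$ is not in $H(V')$, and every other team that $j$ beats also loses to $w$. So the awards made by $j$ contribute $(2,4)$, and the extra $6$ turns this into $(8,4)$. Symmetrically, if $j$ blocks $w$ and the type changes, then $(4,2)$ becomes $(4,8)$.
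\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:small}, it remains to check (C1) and (C2) for Rule~\ref{rule:large} with $c=2$. For (C1), condition on $z$. If $z\in\{i,j\}$, the reversal changes nothing. Otherwise Lemma~\ref{lem:scores} applies to $(T-z,T'-z)$.

For (C2), let $i$ block $j$ in a Condorcet-free $T$. Suppose first that $h(T)=3$. Each $z\notin H$ gives every member of $H$ probability $17/51$. Each $z\in H$ gives $36/51$ to the member it beats and $15/51$ to itself. So every member wins with probability $1/3$, and (C2) holds.

Now let $h(T)\le2$, and put $U=T-i-j$, which has at least eight teams. Let $f(z)$ be $51$ times the value of $r_j+2r_i$ conditional on $z$. We need $\sum_z(f(z)-51)\ge0$. Since $j$ is the Condorcet winner of $T-i$, we have $f(i)=x(U)+2(51-x(U))$. So our goal is
\begin{equation}\label{eq:goal}
f(j)+\sum_{z\in U}\bigl(f(z)-51\bigr)\ \ge\ x(U).
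\end{equation}
For $z\in U$, either $i$ is the Condorcet winner of $T-z$ and $f(z)=72$, or $T-z$ is Condorcet-free and $f(z)-51$ is bounded in the table. In particular, every term on the left of \eqref{eq:goal} is nonnegative. We distinguish the three types of $j$ in $T$.

\emph{Plain.} Here $x(U)=24$. The tournament $U-z$ has a Condorcet winner only if $z$ is one of the at most three blockers in $U$. At least five other teams $z$ contribute at least $5$ each.

\emph{Transitive.} Here $x(U)=36$. At least seven teams $z\in U-k$ contribute at least $3$ each. Also, $T-j$ is Condorcet-free and $i$ blocks $k$ in it, so $f(j)\ge2\cdot16$.

\emph{Cyclic.} Here $x(U)=36$. Since $h(T)\le2$, team $i$ loses to some $z_0\in U-k$. For each of the at least six teams $z\in U-k-z_0$, the third row of the table applies to $T-z$, so $z$ contributes at least $6$.

In each case \eqref{eq:goal} holds.
\end{proof}

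\section{Conclusion}

The bound $\lambda=2$ needs only the teams with one loss and their blockers. Looking also at teams with two losses gives $\lambda=1$, which matches the lower bound of \cite{PSX}. It would be interesting to attain $\lambda=1$ with one formula for all $n$, and to find the optimal $\lambda$ for larger coalitions.

\section*{AI Disclosure}
This paper was written by an AI model. The proofs do not rely on computer calculation and have not been machine-checked.

\appendix
\section{The Original Rule}\label{app:bbws}

Nothing above depends on this appendix. The score calculations follow \cite{DLW}. The saving is that Lemmas~\ref{lem:criterion} and~\ref{lem:local} remove their table of transitions and their separate proof of monotonicity.

\BBWS{} selects the Condorcet winner if there is one. Otherwise, let $\ell_v$ be the number of losses of $v$ and put $s_v=3^{1-\ell_v}$. Each blocker gets a bonus. It is $B=\frac{89}{36}$ if $h=1$ and $R=\frac76$ if $h=3$. If $h=2$, it is $P=\frac{13}6$ for the blocker in $H$ and $Q=\frac{17}{12}$ for the other. Let $t_v$ be $\frac32s_v+\sum_{w:\,v\to w}s_w$ plus the bonus of $v$, if any. With $M=\frac{143}{12}$, the rule sets
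\[
r_v=\frac{t_v}M+\frac1n\Bigl(1-\frac{\sum_wt_w}M\Bigr).
\]

\begin{theorem}[\cite{DLW}]
\BBWS{} is Condorcet consistent, monotone and $2$-$\NM_2$, and $\lambda=2$ is tight for it.
\end{theorem}

\begin{proof}
\emph{Well-definedness.} Without bonuses, the $t_v$ sum to $\sum_v\varphi(\ell_v)$, where $\varphi(y)=(y+\frac32)3^{1-y}$ is decreasing and convex for $y\ge1$. Order the teams so that $\ell_1\le\dots\le\ell_n$. Then $\ell_1+\dots+\ell_k\ge\max\{k,\binom k2\}$, which is the $k$th partial sum of $(m_k)=(1,1,1,3,4,5,\dots)$. By convexity and summation by parts,
\[
\sum_k\bigl(\varphi(\ell_k)-\varphi(m_k)\bigr)\le\sum_k\varphi'(\ell_k)(\ell_k-m_k)\le0.
\]
Also $\sum_k\varphi(m_k)\le\frac{25}3$. The bonuses total $0,\frac{89}{36},\frac{43}{12},\frac72$ for $h=0,1,2,3$. Hence $\sum_vt_v\le M$, and $r_v\ge t_v/M$.

\emph{Condition \textup{(C2)} with $c=3$.} If $h=1$, then $t_j+3t_i\ge\frac32+3(1+B)=M$. If $i\in H$, then $t_j+3t_i\ge\frac32+3(\frac52+R)>M$. Otherwise $h=2$ and $j$ is a blocker, so $t_j+3t_i\ge\frac52+P+3(1+Q)=M$.

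\emph{Condition \textup{(C1)} with $c=3$.} Let $i$ have $\mu$ losses in $T$ and $j$ have $\nu$ losses in $T'$, so $1\le\mu,\nu\le n-2$. Ignoring bonuses, $t_i$ falls by $3^{1-\mu}+3^{-\nu}$, $t_j$ rises by $3^{-\mu}+3^{1-\nu}$, and the total rises by $2(\nu+1)3^{-\nu}-2(\mu+1)3^{-\mu}$. Let $\delta_i,\delta_j,\Delta$ be the changes in the bonus of $i$, the bonus of $j$ and the total bonus. Then $nM(3L-G)=D-E$, where
\[
D=8\Bigl(\frac{n-1-\mu}{3^\mu}+\frac{\nu+1}{3^\nu}\Bigr),\qquad E=n(3\delta_i+\delta_j)-4\Delta.
\]
We show $E\le D$, using Lemma~\ref{lem:local} and $B>P>Q>R$.
\begin{itemize}
\item If $\mu,\nu\ge2$, then $E=0$.
\item If $\mu\ge2$ and $\nu=1$, then $h$ rises. So $\delta_i,\delta_j\le0$ and $E\le\frac13<D$.
\item If $\mu=\nu=1$, then $\Delta=0$, $\delta_i\le0$ and $\delta_j\le P-Q$. So $E\le\frac{3n}4<\frac{8n}3=D$.
\end{itemize}
Finally, let $\mu=1$ and $\nu\ge2$, so that $n\ge4$, $h$ falls and $D>\frac83(n-2)$. At most one of $i,j$ is a blocker, since of two almost-Condorcet winners one blocks the other. Therefore
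\[
E=\tfrac{3n}4-\tfrac13\ \text{ if }h(T)=3,\qquad E\le\tfrac{40}9+\tfrac{19n}{18}\ \text{ if }h(T)=2,\qquad E=\tfrac{89}9\ \text{ if }h(T)=1.
\]
The first value is less than $D$. So are the other two if $n\ge7$, if $n=6$ (where $D>11$), or if $(n,\nu)=(5,2)$ (where $D=\frac{32}3$). In the remaining cases $n\le5$ and $\nu=n-2$. Then $j$ loses every match in $T$, so $T-j$ is Condorcet-free. For $n=4$ this forces $h(T)=3$. For $n=5$ it forces $h(T)\ge2$, and when $h(T)=2$ we have $\delta_j=0$ and $E\le\frac{40}9+\frac{55}{12}<\frac{248}{27}=D$. Lemma~\ref{lem:criterion} now applies.

\emph{Tightness.} In the tournaments used for Theorem~\ref{thm:two}, $t_j\to\frac32$ and $t_i\to1+B$ as $n\to\infty$. Hence $G/L\to(M-\frac32)/(1+B)=3$.
\end{proof}

\end{document}
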